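\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\eqdef}{\vcentcolon=}
\newcommand{\opt}{\operatorname{OPT}}
\newcommand{\comp}{\operatorname{CR}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\be}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{Prophet Inequalities: A Short Proof of the Competitive Ratio\\ Against the Top $\ell$ Items}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A decision maker sees $n$ i.i.d.\ values one at a time, keeps one of them, and is compared with the average of the $\ell$ largest. Molina, Gast, Loiseau and Perchet proved that the worst-case competitive ratio $\comp_\ell$ is the solution of an integral equation. We give a short, self-contained proof of their theorem. We write the integral in terms of a Legendre transform and cut it into $n$ parts of equal area. The cut points serve as slopes of lines that bound the prophet's reward, which gives the guarantee directly for each $n$. The points where these lines are tight give the matching instances. The same argument determines the ratio for each finite $n$, and shows that the known guarantee for non-uniform weights on the top items is tight.
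\end{abstract}

\section{Introduction}

A seller who must answer each offer on the spot will sometimes regret the answer once the later offers are known. Prophet inequalities measure this loss by the competitive ratio: the fraction of a hindsight benchmark that the best online rule secures on every instance. For independent values, with their maximum as the benchmark, this fraction is $1/2$ \cite{Krengel1977}.

Identical distributions allow for more. In the i.i.d.\ setting, \cite{Kertz1982} described the ratio for $n$ items by a recursion, \cite{Kertz1986} showed that its limit, about $0.745$, solves an integral equation, and \cite{correa2017} proved that this constant is guaranteed for every $n$.

\medskip

The hard instances owe much of their value to one rare and very large item, which motivates the milder benchmark given by the average of the top $\ell$ values. It was studied for independent values by \cite{Kennedy1985}. Molina, Gast, Loiseau and Perchet \cite{Molina2024} found the exact i.i.d.\ ratio for every $\ell$; it is already about $0.966$ for $\ell=2$. The purpose of this work is to prove their characterization by a much shorter route.

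\paragraph*{Contributions}

Let $n\ge \ell$, and let $X_1,\dots,X_n$ be i.i.d.\ with a distribution $F$ on $[0,\infty)$ of finite positive mean. Atoms are allowed. Write $X_{(1)}\ge\dots\ge X_{(n)}$ for the sorted values and $\opt_n\eqdef\be[\frac1\ell\sum_{j=1}^\ell X_{(j)}]$ for the prophet's reward. With $\tau$ ranging over stopping times, set
\begin{equation}
\comp_\ell(n)\eqdef\inf_F\frac{\sup_\tau\be[X_\tau]}{\opt_n},
\qquad
\comp_\ell\eqdef\inf_{n\ge\ell}\comp_\ell(n).
\end{equation}
We prove the following statement, which is Theorem 1.1 of \cite{Molina2024}.

\begin{theorem}\label{thm:main}
For every integer $\ell\ge1$, the equation
\begin{equation}\label{eq:integral}
\frac1{\ell!}\int_0^\infty\frac{\nu^{\ell-1}}{e^\nu\left(\frac1\rho-1\right)+\sum_{i=0}^\ell\frac{\nu^i}{i!}}\,d\nu=1
\end{equation}
has exactly one solution $\rho\in[0,1)$, the left side being read as $0$ at $\rho=0$. This solution is $\comp_\ell$.
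\end{theorem}

To our knowledge, the proof in \cite{Molina2024} is the only earlier one for $\ell\ge2$. It tunes a quantile algorithm by solving a discrete boundary value problem involving inverse Beta functions, proves that the resulting constants converge, and returns to finite $n$ through a doubling lemma. Tightness is a separate computation, which relies on the continuous-time optimal policy of \cite{Liu2021}.

None of these steps is used here, and the only result on optimal stopping that we assume is backward induction. First, we show that any increasing sequence of slopes bounds $\comp_\ell(n)$ from both sides. This step adapts the tangent-line proof that \cite[Proposition 2.1]{Li2026} gives for the recursion of \cite{Kertz1982} when $\ell=1$, together with its extremal distributions. There the slopes solve the recursion, whose relation to the integral must then be analyzed. Our main observation is that the recursion can be skipped: \emph{it suffices to take the slopes that cut the integral \eqref{eq:integral} into $n$ equal parts}. Integrating the reciprocal of an affine function then proves the guarantee for each $n$, with no error term, and the same slopes prove tightness. The guarantee is obtained for the optimal stopping rule, so unlike \cite{Molina2024} we do not exhibit a quantile policy.

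\paragraph*{Roadmap}
Section~\ref{sec:finite} proves the two-sided bound. Section~\ref{sec:guarantee} chooses the slopes and derives the guarantee, and Section~\ref{sec:tight} shows that it is tight. These three sections contain the entire proof of Theorem~\ref{thm:main}. Section~\ref{sec:extensions} states two further consequences, which are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:related} discusses related techniques.

\section{Competitive ratio bounds for a fixed number of items}\label{sec:finite}

In this section $n\ge\ell$ is fixed. We express both rewards through the tail $S(x)\eqdef\Pr(X_1>x)$, and then compare them by a single identity.

\subsection{The two rewards}

Let $v_i$ be the optimal online reward with $i$ items. Backward induction \cite{Chow71} gives $v_0=0$ and $v_i=\be[\max(X_1,v_{i-1})]$. Thus $\sup_\tau\be[X_\tau]=v_n=d_1+\dots+d_n$, where
\begin{equation}\label{eq:online}
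d_i\eqdef v_i-v_{i-1}=\int_{v_{i-1}}^\infty S(x)\,dx .
\end{equation}
If $k$ items exceed $x$, then a fraction $f(k)\eqdef\min(k,\ell)/\ell$ of the top $\ell$ items do. Hence
\begin{equation}\label{eq:prophet}
\opt_n=\int_0^\infty g_n(S(x))\,dx,
\qquad\text{where } g_n(q)\eqdef\be[f(\Bin(n,q))].
\end{equation}
We will bound $g_n$ by lines. The lowest line of slope $ny$ above its graph has intercept
\begin{equation}\label{eq:h}
h_n(y)\eqdef\max_{q\in[0,1]}\big(g_n(q)-nqy\big).
\end{equation}
From $nq(1-q)^{n-1}\le\ell g_n(q)\le nq$ we see that $g_n(q)/q\to n/\ell$ as $q\to0$, that $h_n(1/\ell)=0$, and that $h_n(y)>0$ for $y<1/\ell$.

\subsection{A two-sided bound}

\begin{proposition}\label{prop:sandwich}
Let $0=y_0\le\dots\le y_{n-1}<y_n=1/\ell$, and put $r_i\eqdef h_n(y_i)+n(y_i-y_{i-1})$. Then
\begin{equation*}
\min_{1\le i\le n}r_i\;\le\;\frac1{\comp_\ell(n)}\;\le\;\max_{1\le i\le n}r_i .
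\end{equation*}
\end{proposition}

\begin{proof}
Given $F$, let $I_i=[v_{i-1},v_i)$ for $i<n$ and $I_n=[v_{n-1},\infty)$. By \eqref{eq:online} we have $d_i=\sum_{j\ge i}\int_{I_j}S$, so that $\sum_i(y_i-y_{i-1})d_i=\sum_jy_j\int_{I_j}S$. Also $h_n(y_i)d_i=\int_{I_i}h_n(y_i)\,dx$, both sides being zero for $i=n$. With \eqref{eq:prophet}, this gives
\begin{equation}\label{eq:identity}
\sum_{i=1}^nr_id_i-\opt_n=\sum_{i=1}^n\int_{I_i}\Big(h_n(y_i)+ny_iS(x)-g_n(S(x))\Big)\,dx .
\end{equation}
The integrands are non-negative by \eqref{eq:h}. Hence $\opt_n\le v_n\max_ir_i$, which is the upper bound.

For the lower bound, we choose $F$ so that the right side of \eqref{eq:identity} nearly vanishes. For $i<n$, let $q_i$ be the largest maximizer in \eqref{eq:h} at $y=y_i$. It is positive because $h_n(y_i)>0$. The $q_i$ are non-increasing: equal slopes give equal $q_i$, and adding the optimality inequalities of $q_i$ and $q_{i+1}$ gives $(y_{i+1}-y_i)(q_i-q_{i+1})\ge0$. Put $\delta_i=\prod_{j<i}(1-q_j)$. For small $\varepsilon>0$, we may therefore define a tail $S$ that takes the values
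\begin{equation*}
q_1,\dots,q_{n-1},\varepsilon
\quad\text{on consecutive intervals of lengths}\quad
\delta_1,\dots,\delta_{n-1},\delta_n/\varepsilon,
\end{equation*}
starting at $0$, and vanishes afterwards. Since $q_j\delta_j=\delta_j-\delta_{j+1}$, the integral of $S$ from the left end of the $i$-th interval to infinity is $\delta_i$. By \eqref{eq:online} and induction, that left end is $v_{i-1}$, and $d_i=\delta_i$.

The first $n-1$ integrals in \eqref{eq:identity} are now zero. The last one equals $\delta_n(n/\ell-g_n(\varepsilon)/\varepsilon)$, which tends to $0$ with $\varepsilon$. So $\opt_n/v_n$ tends to $\sum_ir_i\delta_i/\sum_i\delta_i\ge\min_ir_i$.
\end{proof}

\section{Competitive ratio guarantees for every $n$}\label{sec:guarantee}

We now look for slopes that make the $r_i$ nearly equal. They are supplied by \eqref{eq:integral}, once the slope is used as the variable of integration.

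\subsection{Rewriting the integral equation}

Let $N_\nu$ be a Poisson variable of mean $\nu$. The Poisson counterparts of $g_n$ and $h_n$ are
\begin{equation}\label{eq:H}
G(\nu)\eqdef\be[f(N_\nu)],
\qquad
H(y)\eqdef\sup_{\nu\ge0}\big(G(\nu)-\nu y\big).
\end{equation}

\begin{lemma}\label{lemma:integral}
On $[0,1/\ell]$, the function $H$ decreases continuously from $1$ to $0$. For $s>1$, the left side of \eqref{eq:integral} at $\rho=1/s$ equals
\begin{equation*}
J(s)\eqdef\int_0^{1/\ell}\frac{dy}{s-H(y)},
\end{equation*}
and there is exactly one $c>1$ with $J(c)=1$.
\end{lemma}

\begin{proof}
Differentiating the Poisson series gives
\begin{equation*}
G'(\nu)=\be[f(N_\nu+1)-f(N_\nu)]=\frac{\Pr(N_\nu<\ell)}{\ell},
\qquad
G''(\nu)=-\frac{e^{-\nu}\nu^{\ell-1}}{\ell!}.
\end{equation*}
So $G'$ is a decreasing bijection from $[0,\infty)$ onto $(0,1/\ell]$, and for $y=G'(\nu)$ the supremum in \eqref{eq:H} is attained at $\nu$. As $\nu\Pr(N_\nu<\ell)=\be[N_\nu\mathbf 1\{N_\nu\le\ell\}]$, we get
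\begin{equation*}
H(G'(\nu))=G(\nu)-\nu G'(\nu)=\Pr(N_\nu>\ell)=1-e^{-\nu}\sum_{i=0}^\ell\frac{\nu^i}{i!}.
\end{equation*}
Together with $H(0)=\sup G=1$, this proves the first claim, and the substitution $y=G'(\nu)$ proves the second. The function $J$ is continuous, strictly decreasing, and tends to $0$ at infinity. It tends to $\infty$ as $s\downarrow1$ by monotone convergence, because at $\rho=1$ the integrand of \eqref{eq:integral} is of order $1/\nu$ for large $\nu$.
\end{proof}

Thus $1/c$ is the unique solution of \eqref{eq:integral} in $[0,1)$, and it remains to show that $\comp_\ell=1/c$.

\subsection{Cutting the integral into equal parts}

The equality $r_i=c$ would read $(y_i-y_{i-1})/(c-h_n(y_i))=1/n$. This suggests defining $0=y_0<y_1<\dots<y_n=1/\ell$ by
\begin{equation}\label{eq:cut}
\int_{y_{i-1}}^{y_i}\frac{dy}{c-H(y)}=\frac1n,
\qquad 1\le i\le n,
\end{equation}
which is possible precisely because $J(c)=1$.

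\begin{proposition}\label{prop:guarantee}
For the slopes \eqref{eq:cut}, every $r_i$ is at most $c$. Hence $\comp_\ell(n)\ge1/c$ for all $n\ge\ell$.
\end{proposition}

\begin{proof}
Fix $q\in(0,1)$ and define $\nu$ by $1-q=e^{-\nu/n}$, so that $q\le\nu/n$. Write $N_\nu$ as a sum of $n$ independent Poisson variables of mean $\nu/n$. The number of non-zero summands has law $\Bin(n,q)$ and is at most $N_\nu$, so $g_n(q)\le G(\nu)$.

Let $a=c-G(\nu)>0$. By \eqref{eq:H} we have $c-H(y)\le a+\nu y$, and \eqref{eq:cut} yields
\begin{equation*}
\frac1n\ge\int_{y_{i-1}}^{y_i}\frac{dy}{a+\nu y}=\frac1\nu\log\frac{a+\nu y_i}{a+\nu y_{i-1}}.
\end{equation*}
That is, $(1-q)(a+\nu y_i)\le a+\nu y_{i-1}$, or $(1-q)y_i-y_{i-1}\le qa/\nu\le a/n$. Therefore
\begin{equation*}
g_n(q)-nqy_i+n(y_i-y_{i-1})\le G(\nu)+a=c .
\end{equation*}
By continuity this also holds for $q\in\{0,1\}$. Maximizing over $q$ gives $r_i\le c$, and Proposition~\ref{prop:sandwich} applies.
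\end{proof}

\section{Tightness of $1/c$}\label{sec:tight}

We keep the same slopes and bound the $r_i$ from below. This requires comparing the binomial and Poisson laws in the other direction.

\begin{lemma}\label{lemma:compare}
For $n\ge\ell$ and $y\ge0$, we have $H(y)\le h_n(y)$.
\end{lemma}

\begin{proof}
If $\nu>n$, then $G(\nu)-\nu y\le1-ny=g_n(1)-ny\le h_n(y)$. Otherwise $\nu=nq$ with $q\in[0,1]$, and it is enough to check that $G(nq)\le g_n(q)$. Since $f$ is concave,
\begin{equation*}
f(k+z)\le f(k)+z\big(f(k+1)-f(k)\big)
\end{equation*}
for all integers $k,z\ge0$, with equality when $z\in\{0,1\}$. So, in a sum of independent non-negative integer variables, replacing a Poisson summand of mean $q$ by a Bernoulli summand of mean $q$ cannot lower the expectation of $f$. After $n$ such replacements, $N_{nq}$ has become $\Bin(n,q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
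On $[y_{i-1},y_i]$, the denominator in \eqref{eq:cut} lies between $c-H(y_{i-1})$ and $c$. Thus
\begin{equation*}
c-H(y_{i-1})\le n(y_i-y_{i-1})\le c .
\end{equation*}
The first inequality and Lemma~\ref{lemma:compare} give $r_i\ge c-\big(H(y_{i-1})-H(y_i)\big)$. The second gives $y_i-y_{i-1}\le c/n$. Since $H$ is uniformly continuous on $[0,1/\ell]$, it follows that $\min_ir_i\ge c-o(1)$ as $n\to\infty$. By Propositions~\ref{prop:sandwich} and~\ref{prop:guarantee},
\begin{equation*}
c-o(1)\le\frac1{\comp_\ell(n)}\le c .
\end{equation*}
Hence $\comp_\ell=\lim_{n\to\infty}\comp_\ell(n)=1/c$, and Lemma~\ref{lemma:integral} concludes the proof.
\end{proof}

\section{Extensions}\label{sec:extensions}

Two other lower bounds of \cite{Molina2024} turn out to be equalities. Neither fact is needed for Theorem~\ref{thm:main}.

\subsection{The exact ratio for $n$ items}

\begin{proposition}\label{prop:exact}
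For every $n\ge\ell$, there are a number $s$ and slopes $0=y_0\le\dots\le y_{n-1}<y_n=1/\ell$ such that
\begin{equation}\label{eq:recursion}
y_{i-1}=y_i-\frac{s-h_n(y_i)}n,\qquad1\le i\le n .
\end{equation}
For any such solution, $\comp_\ell(n)=1/s$.
\end{proposition}

\begin{proof}[Sketch of proof]
The recursion says that every $r_i$ equals $s$, so the two bounds of Proposition~\ref{prop:sandwich} coincide. A solution is found by varying $s$. See Section~\ref{app:exact}.
\end{proof}

For $\ell=1$ this is the characterization of \cite{Kertz1982}. For $n>\ell$, a change of variables turns \eqref{eq:recursion} into the difference equation of \cite[Lemma 2.2]{Molina2024}, so the finite-$n$ guarantee of their quantile algorithm is the best possible.

\subsection{Non-uniform weights on the top items}

Let $p_1\ge\dots\ge p_\ell>0$ sum to $1$, and define $\comp(\mathbf p)$ like $\comp_\ell$, with the benchmark $\be[\sum_jp_jX_{(j)}]$.

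\begin{proposition}\label{prop:weights}
Define $H$ by \eqref{eq:H} with $f(k)=\sum_{j\le\min(k,\ell)}p_j$. Then $\comp(\mathbf p)=1/c$, where $c$ is the unique solution in $(1,\infty)$ of
\begin{equation*}
\int_0^{p_1}\frac{dy}{c-H(y)}=1 .
\end{equation*}
\end{proposition}

\begin{proof}[Sketch of proof]
This $f$ is again concave and non-decreasing, so only the continuity of $H$ and the existence of $c$ need a new argument. See Section~\ref{app:weights}.
\end{proof}

After the substitution $y=G'(\nu)$, the inequality $\comp(\mathbf p)\ge1/c$ is \cite[Proposition 7.1]{Molina2024}, whose constant $c(\mathbf p)$ is our $c/p_1$.

\section{Detailed proofs of the extensions}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:exact}}\label{app:exact}

By Proposition~\ref{prop:sandwich}, only existence is in question. Formula \eqref{eq:h} defines a continuous function on all of $\mathbb R$. It satisfies $h_n(y)\ge1-ny$, with equality for $y\le0$. For $s\ge1$, run \eqref{eq:recursion} downwards from $y_n=1/\ell$. Then
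\begin{equation*}
y_{i-1}\ge\frac{1-s}n,\qquad\text{with equality if }y_i\le0 .
\end{equation*}
For $s=1$, all the $y_i$ are therefore non-negative. For $s>1$, a single negative $y_i$ forces $y_0<0$. This happens when $s>n/\ell$, since $y_{n-1}=1/\ell-s/n$. By continuity, some $s\ge1$ gives $y_0=0$, and for this $s$ no $y_i$ is negative. Hence $h_n(y_i)\le1\le s$, the slopes are non-decreasing, and $y_n-y_{n-1}=s/n>0$. \qed

\begin{remark}
Let $n>\ell$, and let $\beta_{a,b}$ be the distribution function of the $\mathrm{Beta}(a,b)$ law. The computation of Lemma~\ref{lemma:integral}, carried out for the binomial law, gives $g_n'(q)=\frac n\ell(1-\beta_{\ell,n-\ell}(q))$ and $g_n(q)-qg_n'(q)=\beta_{\ell+1,n-\ell}(q)$. In the variables $b_i=1-\ell y_{n-i}$, the recursion \eqref{eq:recursion} thus reads
\begin{equation*}
b_{i+1}-b_i=\frac\ell n\Big(s-\beta_{\ell+1,n-\ell}\circ\beta_{\ell,n-\ell}^{-1}(b_i)\Big),\qquad b_0=0,\quad b_n=1 .
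\end{equation*}
This is the boundary value problem of \cite{Molina2024}, with $c_\ell(n)=\ell s$.
\end{remark}

\subsection{Proof of Proposition~\ref{prop:weights}}\label{app:weights}

Formula \eqref{eq:prophet} holds for the weighted benchmark with the new $f$. Outside Lemma~\ref{lemma:integral}, Sections~\ref{sec:finite} to~\ref{sec:tight} use only that $f$ is concave and non-decreasing, with $f(0)=0$ and $f(k)=1$ for $k\ge\ell$. The number $1/\ell$ enters as $f(1)$, and is now replaced by $p_1$.

It remains to replace Lemma~\ref{lemma:integral}. On $[0,\infty)$, the function $H$ is non-increasing and convex, with values in $[0,1]$ and $H(0)=1$. In particular it is continuous on $(0,\infty)$. By Markov's inequality,
\begin{equation*}
1-G(\nu)\le\Pr(N_\nu<\ell)\le2^\ell\,\be[2^{-N_\nu}]=2^\ell e^{-\nu/2}.
\end{equation*}
Taking $\nu=2\log(1/y)$ in \eqref{eq:H} gives $1-H(y)\le y\,(2^\ell+2\log(1/y))$ for $0<y\le1$. So $H$ is also continuous at $0$, and $\int_0^{p_1}dy/(1-H(y))=\infty$. It follows that $\int_0^{p_1}dy/(s-H(y))$ decreases continuously and strictly from $\infty$ to $0$ as $s$ runs over $(1,\infty)$, so it takes the value $1$ exactly once. \qed

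\section{Further related works}\label{sec:related}

Several of our ingredients have predecessors for $\ell=1$, besides the arguments of \cite{Kertz1982,Li2026} on which Proposition~\ref{prop:sandwich} is modeled. Conjugate duality was brought to the i.i.d.\ problem by \cite{Kertz1986}. In work on the free-order problem, \cite[Section 3.2]{Singhal2026} expresses the classical integral through the slopes and intercepts of the tangents to $1-e^{-\nu}$, which is the viewpoint of Lemma~\ref{lemma:integral}. Our slopes \eqref{eq:cut} are the values at the times $i/n$ of the solution to $y'=c-H(y)$, $y(0)=0$. Up to a change of variables, this is the limiting ODE of \cite{Molina2024}, and for $\ell=1$, \cite{correa2017} compare their recursion with its solution. We use these values in place of a solution of the recursion. The minimum and maximum in Proposition~\ref{prop:sandwich} echo \cite[Proposition 2.1]{Molina2024}, where they bound the reward of one algorithm rather than the optimal ratio.

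Poisson models are also well established in this area. The constant $0.745$ was obtained for Poisson arrivals by \cite{Allaart2006}. The substitution $1-q=e^{-\nu/n}$ reflects the idea of splitting an item into many small ones, as in \cite{Liu2021,Harb2025}. The inequality $G(nq)\le g_n(q)$ is classical, and is a limiting case of a comparison in \cite{Hoeffding1956}.

Finally, \cite{Jiang2022} obtain guarantees and their tightness simultaneously through linear programming duality. Selecting several items leads to systems of differential equations \cite{Molina2024,Brustle2024}. We do not treat that setting, nor the static threshold results of \cite{Molina2024}.

\begin{thebibliography}{99}

\bibitem{Allaart2006}
Pieter~C. Allaart.
\newblock Prophet inequalities for i.i.d.\ random variables with random arrival times.
\newblock arXiv:math/0611664, 2006.

\bibitem{Brustle2024}
Johannes Brustle, Sebastian Perez-Salazar, and Victor Verdugo.
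\newblock Splitting guarantees for prophet inequalities via nonlinear systems.
\newblock In \emph{Conference on Web and Internet Economics}, 2024.

\bibitem{Chow71}
Y.~S. Chow, Herbert Robbins, and David Siegmund.
\newblock \emph{Great Expectations: The Theory of Optimal Stopping}.
\newblock Houghton Mifflin, 1971.

\bibitem{correa2017}
Jos{\'e} Correa, Patricio Foncea, Ruben Hoeksma, Tim Oosterwijk, and Tjark Vredeveld.
\newblock Posted price mechanisms for a random stream of customers.
\newblock In \emph{ACM Conference on Economics and Computation}, 2017.

\bibitem{Harb2025}
Elfarouk Harb.
\newblock New prophet inequalities via Poissonization and sharding.
\newblock In \emph{ACM-SIAM Symposium on Discrete Algorithms}, 2025.

\bibitem{Kertz1982}
T.~P. Hill and Robert~P. Kertz.
\newblock Comparisons of stop rule and supremum expectations of i.i.d.\ random variables.
\newblock \emph{Annals of Probability}, 1982.

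\bibitem{Hoeffding1956}
Wassily Hoeffding.
\newblock On the distribution of the number of successes in independent trials.
\newblock \emph{Annals of Mathematical Statistics}, 1956.

\bibitem{Jiang2022}
Jiashuo Jiang, Will Ma, and Jiawei Zhang.
\newblock Tightness without counterexamples: A new approach and new results for prophet inequalities.
\newblock arXiv:2205.00588, 2022.

\bibitem{Kennedy1985}
Douglas~P. Kennedy.
\newblock Optimal stopping of independent random variables and maximizing prophets.
\newblock \emph{Annals of Probability}, 1985.

\bibitem{Kertz1986}
Robert~P. Kertz.
\newblock Stop rule and supremum expectations of i.i.d.\ random variables: a complete comparison by conjugate duality.
\newblock \emph{Journal of Multivariate Analysis}, 1986.

\bibitem{Krengel1977}
Ulrich Krengel and Louis Sucheston.
\newblock Semiamarts and finite values.
\newblock \emph{Bulletin of the American Mathematical Society}, 1977.

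\bibitem{Li2026}
Dongchen Li.
\newblock Sharp $1/n$ convergence rates in prophet inequalities.
\newblock arXiv:2612.28096, 2026.

\bibitem{Liu2021}
Allen Liu, Renato Paes~Leme, Martin P{\'a}l, Jon Schneider, and Balasubramanian Sivan.
\newblock Variable decomposition for prophet inequalities and optimal ordering.
\newblock In \emph{ACM Conference on Economics and Computation}, 2021.

\bibitem{Molina2024}
Mathieu Molina, Nicolas Gast, Patrick Loiseau, and Vianney Perchet.
\newblock Prophet inequalities: Competing with the top $\ell$ items is easy.
\newblock arXiv:2408.07616, 2024.

\bibitem{Singhal2026}
Navneel Singhal.
\newblock The sharp free-order prophet inequality.
\newblock arXiv:2612.26700, 2026.

\end{thebibliography}

\end{document}
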